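\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem{thm}{Theorem}

\newcommand{\BC}{\mathbb C}
\newcommand{\BN}{\mathbb N}
\newcommand{\CH}{\mathcal H}
\newcommand{\CO}{\mathcal O}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Mah}{\mathsf M}

\begin{document}

\title{Invariant differential operators on the line in the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $n$-linear differential operators on tensor densities on the line which commute with all vector fields. For arbitrary weights and every order $k\le n-\rho$, we prove that the dimension of the space of such operators is the number of permutations of $n$ letters with $k$ inversions. Here $\rho$ is the largest number of disjoint sets of arguments whose iterated Poisson brackets have weight zero. In the same range, we show that the tensor product of the density modules is free over the positive part of the Virasoro algebra. Lastly, we determine exactly which equal weights are generic in all orders less than $n$.
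\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The problem of finding all differential operators between geometric quantities that commute with changes of coordinates goes back to Veblen; see Kirillov's survey \cite{Kir}. On the line, the basic quantities are the densities $f(z)(dz)^\alpha$ of weight $\alpha\in\BC$. Feigin--Fuchs \cite{FF79} and Kirillov \cite{Kir} asked for a description of the invariant $n$-linear operators on them. The answer is known for $n=2$ by Grozman \cite{Gro}, for $n=3$ by Bouarroudj \cite{Bou}, and for skew-symmetric operators by Feigin--Fuchs \cite{FF82}. In each case the number of operators jumps at special weights, some of them irrational.

An invariant operator of order $k$ is the same as a linear functional on polynomials of degree $k$ in $n$ variables which is killed by the positive part of the Virasoro algebra. If this algebra acts freely in degrees up to $k\le n$, the space of such functionals has dimension equal to the Mahonian number $\Mah(n,k)$, defined by
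\[
\sum_{k\ge0}\Mah(n,k)\,q^k=\prod_{p=1}^n\frac{1-q^p}{1-q}\,.
\]
This happens for generic weights, by a degeneration to weighted power sums of the kind used in \cite{FF82,FKK}. Such an argument says nothing about a prescribed weight. Building on work of Molev \cite{Mol}, Dotsenko--Mashurov--Sartayev \cite{DMS} recently proved that the weight of vector fields is generic for $k=n-1$. Guided by experiments, they conjecture in \cite[Section 6]{DMS} that further weights are generic throughout the range $0\le k\le n-1$.

In this paper, we prove the Mahonian formula for every vector of weights, in a range of orders that depends on the weights through one combinatorial invariant. For equal weights, we show that the formula fails as soon as this range ends before order $n$.

The proof rests on one observation. An iterated Poisson bracket of some of the arguments is again a density, so it can serve as a new argument. We show that every operator of low order is a sum of products containing many such brackets. Regarding these as arguments reduces freeness for $n$ densities to freeness for fewer densities. A bracket is useless for this purpose only when its weight is zero, and this accounts for the range.

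\subsection{Main results}

Let $\lambda=(\lambda_1,\dots,\lambda_n)\in\BC^n$. We write $\Inv_k(\lambda)$ for the space of invariant $n$-linear operators of total order $k$ whose arguments have weights $\lambda_1,\dots,\lambda_n$. We call a nonempty subset $B\subseteq\{1,\dots,n\}$ \emph{resonant} if
\[
\sum_{i\in B}(\lambda_i+1)=1\,,
\]
and we let $\rho(\lambda)$ be the largest number of pairwise disjoint resonant subsets. Let $\CH_n=\bigoplus_k\CH_n^k$ be the coinvariant algebra of the symmetric group $\fS_n$, and let $\fS_\lambda\subseteq\fS_n$ be the stabilizer of $\lambda$.

\begin{thm}\label{main: dimension}
For every $\lambda\in\BC^n$ and every $0\le k\le n-\rho(\lambda)$, we have
\[
\dim\Inv_k(\lambda)=\Mah(n,k)\,.
\]
Moreover, $\Inv_k(\lambda)\simeq\CH_n^k$ as representations of $\fS_\lambda$.
\end{thm}

In particular, the formula holds for all $k\le n-1$ unless there are two disjoint resonant subsets. It holds for all $k\le n$ if there is no resonant subset. This is the case when all weights satisfy $\operatorname{Re}\lambda_i\le-1$, and also when all satisfy $\operatorname{Re}\lambda_i>0$. In general, the locus where the dimension jumps in order $k\le n$ lies in an explicit union of affine subspaces of codimension $n-k+1$, defined over $\mathbb Q$.

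Theorem \ref{main: dimension} comes from a statement about the tensor product $F_\lambda=\BC[z_1,\dots,z_n]$ of the density modules. Let $\fn$ be the Lie algebra spanned by the vector fields $z^{p+1}\partial_z$ with $p\ge1$.

\begin{thm}\label{main: free}
For every $\lambda\in\BC^n$, the $U(\fn)$-module $F_\lambda$ is free in degrees $\le n-\rho(\lambda)$. In particular,
\[
H_i(\fn,F_\lambda)_k=0\quad\text{for all}\quad i\ge1,\ \ k\le n-\rho(\lambda)\,.
\]
\end{thm}

When all arguments have the same weight, we can say exactly where the formula first breaks down.

\begin{thm}\label{main: equal}
Let $\lambda=(\alpha,\dots,\alpha)\in\BC^n$.
\begin{enumerate}
\item[(i)] If $\alpha\ne-1+\frac1s$ for $s=1,\dots,n$, then $\dim\Inv_k(\lambda)=\Mah(n,k)$ for all $k\le n$.
\item[(ii)] If $\alpha=-1+\frac1s$ with $1\le s\le n$, then this equality holds for $k\le n-\lfloor n/s\rfloor$, while $\dim\Inv_k(\lambda)>\Mah(n,k)$ for $k=n-\lfloor n/s\rfloor+1$.
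\end{enumerate}
Thus the Mahonian formula holds for all $k\le n-1$ if and only if
\[
\alpha\notin\Big\{0,\ -\tfrac12,\ -\tfrac23,\ \dots,\ -1+\tfrac1{\lfloor n/2\rfloor}\Big\}\,,
\]
where the list is empty for $n=1$.
\end{thm}

The proof also describes the operators themselves. By a Lie monomial we mean an iterated Poisson bracket of distinct arguments, possibly a single argument.

\begin{thm}\label{main: structure}
Let $\lambda\in\BC^n$.
\begin{enumerate}
\item[(i)] If $\rho(\lambda)=0$ and $k\le n$, then $\Inv_k(\lambda)$ is spanned by products $\Phi_0\,\ell_1\cdots\ell_{n-k}$. Here the $\ell_a$ are Lie monomials and $\Phi_0$ is an invariant operator whose order equals the number of its arguments, possibly zero.
\item[(ii)] For $\lambda$ in a Zariski open subset containing $(-1,\dots,-1)$ and $k\le n-1$, the products of $n-k$ Lie monomials already span $\Inv_k(\lambda)$.
\end{enumerate}
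\end{thm}

\begin{remark}
The closest earlier result is \cite[Theorem 4.1]{DMS}. Together with \cite{Mol}, it gives Theorem \ref{main: dimension} and Theorem \ref{main: structure}(ii) for $\lambda=(-1,\dots,-1)$ and $k=n-1$. We use that theorem only to prove Theorem \ref{main: structure}(ii). Operators on $1$-forms are studied in all orders by Malyshev \cite{Mal} and Dotsenko \cite{Dot}.

We do not classify operators of order greater than $n-\rho(\lambda)$, and we do not claim that this bound is optimal for every individual $\lambda$. The Mahonian formula cannot hold in all orders even for generic weights, by results of Tabachnikov recalled in \cite[Remark 21]{Dot}.
\end{remark}

\subsection{Organization of the paper}

Section \ref{sec: densities} collects standard facts on invariant operators and introduces resonance. In Section \ref{sec: standard}, we define standard products and prove that they span the operators of low order (Theorem \ref{main: structure}). In Section \ref{sec: free}, we give a criterion for freeness and verify it using standard products (Theorems \ref{main: dimension} and \ref{main: free}). In Section \ref{sec: resonant}, we construct additional operators at resonant weights (Theorem \ref{main: equal}).

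\subsection{Notations}

The following symbols are used throughout.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{2.8cm}p{10.4cm}}
$\BN$, $[n]$ & the nonnegative integers, the set $\{1,\dots,n\}$\\
$W$, $e_p$ & the Lie algebra $\BC[z]\partial_z$, its basis $e_p=z^{p+1}\partial_z$ for $p\ge-1$\\
$\fn$, $U$ & the span of the $e_p$ with $p\ge1$, its enveloping algebra\\
$F_\alpha$, $F_\lambda$ & densities of weight $\alpha$, the product $F_{\lambda_1}\otimes\cdots\otimes F_{\lambda_n}$\\
$\Inv_k(\lambda)$ & invariant operators of order $k$ on $F_\lambda$\\
$w(B)$ & the weight of a Lie monomial on $B\subseteq[n]$\\
$\rho(S)$ & the largest number of disjoint resonant subsets of $S\subseteq[n]$
\end{tabular}
\end{center}

\section{Tensor densities and invariant operators}\label{sec: densities}

\subsection{Density modules}

For $\alpha\in\BC$, the $W$-module $F_\alpha$ is $\BC[z]$ with the action
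\[
e_p\cdot z^j=\big(j+(p+1)\alpha\big)z^{j+p}\,.
\]
For $\lambda\in\BC^n$, we identify $F_\lambda$ with $\BC[z_1,\dots,z_n]$, graded by the usual degree. Then $e_p$ acts by
\begin{equation}\label{eq: action}
e_p=\sum_{i=1}^n\Big(z_i^{p+1}\frac{\partial}{\partial z_i}+(p+1)\lambda_iz_i^p\Big)
\end{equation}
and raises the degree by $p$. We allow $n=0$, in which case $F_\lambda=\BC$ is the trivial module. We grade $U=U(\fn)$ by $\deg e_p=p$, so that its Hilbert series is $\prod_{p\ge1}(1-q^p)^{-1}$.

\subsection{Invariant operators and coinvariants}

By an operator of order $k$ on $F_\lambda$ we mean a map
\begin{equation}\label{eq: operator}
\Phi\colon F_\lambda\to F_{\lambda_1+\dots+\lambda_n+k}\,,\qquad
\Phi(f_1,\dots,f_n)=\sum_{a_1+\dots+a_n=k}c_a\,f_1^{(a_1)}\cdots f_n^{(a_n)}
\end{equation}
with $c_a\in\BC$. It lowers the degree by $k$. We call it \emph{invariant} if it commutes with $W$. Every $W$-linear map from $F_\lambda$ to a density module has this form \cite[Proposition 3.1]{DMS}. Products and compositions of invariant operators are invariant, and their orders add.

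To $\Phi$ we attach the functional $\phi(x)=\Phi(x)|_{z=0}$ on $F_\lambda$. It vanishes outside degree $k$ and sends $z_1^{a_1}\cdots z_n^{a_n}$ to $a_1!\cdots a_n!\,c_a$. The following lemma is classical, see \cite{Kir,FF82}.

\begin{lemma}\label{lem: coinvariants}
The assignment $\Phi\mapsto\phi$ is an isomorphism
\[
\Inv_k(\lambda)\simeq\big(F_\lambda/\fn F_\lambda\big)_k^*\,.
\]
\end{lemma}

\begin{proof}
Put $D_p=e_p\circ\Phi-\Phi\circ e_p$. We have $D_{-1}=D_0=0$ for any $\Phi$ of the form \eqref{eq: operator}. For $p\ge1$, we have
\[
D_p(x)|_{z=0}=-\phi(e_px)\,,\qquad e_{-1}\circ D_p-D_p\circ e_{-1}=(p+1)D_{p-1}\,.
\]
The first equality shows that $\phi$ kills $\fn F_\lambda$ if $\Phi$ is invariant. Conversely, suppose that $\phi$ kills $\fn F_\lambda$ and that $D_{p-1}=0$. Then $D_p$ commutes with $e_{-1}$, so the $j$-th derivative of $D_p(x)$ at $0$ is $D_p(e_{-1}^jx)|_{z=0}=0$. Hence $D_p=0$, and the claim follows by induction on $p$.
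\end{proof}

\begin{lemma}\label{lem: leading}
Let $n\ge1$ and $\lambda'=(\lambda_1,\dots,\lambda_{n-1})$. Suppose that $\Phi\in\Inv_k(\lambda)$ has the form
\[
\Phi=\sum_{i=0}^j\Psi_i(f_1,\dots,f_{n-1})\,f_n^{(i)}
\]
for some $j\le k$. Then $\Psi_j\in\Inv_{k-j}(\lambda')$.
\end{lemma}

\begin{proof}
The functional $\phi$ kills every multiple of $z_n^{j+1}$. For $x\in F_{\lambda'}$ and $p\ge1$, the element $e_p(xz_n^j)$ differs from $(e_px)z_n^j$ by such a multiple. Therefore
\[
0=\phi\big((e_px)z_n^j\big)=j!\,\Psi_j(e_px)|_{z=0}\,,
\]
and Lemma \ref{lem: coinvariants} applies.
\end{proof}

\subsection{Poisson bracket and resonance}

The Poisson bracket of $f\in F_\alpha$ and $g\in F_\beta$ is
\begin{equation}\label{eq: bracket}
\{f,g\}=\alpha fg'-\beta f'g\in F_{\alpha+\beta+1}\,.
\end{equation}
It is invariant, because its functional kills $e_1\cdot1=2\alpha z_1+2\beta z_2$.

A \emph{Lie monomial} on a nonempty set $B\subseteq[n]$ is an iterated bracket in which each $f_i$ with $i\in B$ appears once and no other argument appears. It is an invariant operator of order $|B|-1$ with values in densities of weight
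\[
w(B)=\sum_{i\in B}(\lambda_i+1)-1\,.
\]
So $B$ is resonant exactly when $w(B)=0$. For $S\subseteq[n]$, let $\rho(S)$ be the largest number of pairwise disjoint resonant subsets of $S$. Then $\rho(\lambda)=\rho([n])$, and for disjoint subsets $S,T$ we have
\begin{equation}\label{eq: superadditive}
\rho(S)+\rho(T)\le\rho(S\sqcup T)\,.
\end{equation}
A zero weight gives a resonant singleton. Hence
\begin{equation}\label{eq: nonzero}
\#\{i\in[n]\mid\lambda_i\ne0\}\ge n-\rho(\lambda)\,.
\end{equation}

Treating Lie monomials as new arguments does not create resonance.

\begin{lemma}\label{lem: merging}
Let $B_1,\dots,B_r\subseteq[n]$ be disjoint and nonempty, and let $\mu\in\BC^r$ be given by $\mu_a=w(B_a)$. Then $\rho(\mu)\le\rho(B_1\sqcup\dots\sqcup B_r)$.
\end{lemma}

\begin{proof}
For $A\subseteq[r]$, put $B_A=\bigsqcup_{a\in A}B_a$. We have $\sum_{a\in A}(\mu_a+1)=\sum_{i\in B_A}(\lambda_i+1)$. Thus disjoint resonant subsets $A$ for $\mu$ give disjoint resonant subsets $B_A$ for $\lambda$.
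\end{proof}

\section{Standard products}\label{sec: standard}

\subsection{Definition and number of factors}

\begin{definition}\label{def: standard}
A \emph{standard product} on $F_\lambda$ is an operator
\[
\Psi=\Phi_0\,\ell_1\cdots\ell_r\,,\qquad r\ge0\,,
\]
attached to a decomposition $[n]=S\sqcup B_1\sqcup\dots\sqcup B_r$, where
\begin{enumerate}
\item $\ell_a$ is a Lie monomial on the nonempty set $B_a$, and
\item $\Phi_0$ is an invariant operator of order $|S|-\rho(S)$ in the arguments indexed by $S$.
\end{enumerate}
The set $S$ may be empty, in which case $\Phi_0$ is a constant. We write $\mu(\Psi)\in\BC^r$ for the vector with entries $w(B_a)$.
\end{definition}

\begin{lemma}\label{lem: count}
Let $\Psi$ be a standard product of order $k$ and let $\mu=\mu(\Psi)$. Then $r=n-k-\rho(S)$ and
\[
r-\rho(\mu)\ge n-\rho(\lambda)-k\,.
\]
In particular, at least $n-\rho(\lambda)-k$ of the factors $\ell_a$ have nonzero weight.
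\end{lemma}

\begin{proof}
Adding the orders of the factors gives
\[
k=|S|-\rho(S)+\sum_{a=1}^r(|B_a|-1)=n-\rho(S)-r\,.
\]
By Lemma \ref{lem: merging} and \eqref{eq: superadditive}, we have $\rho(\mu)\le\rho([n]\setminus S)\le\rho(\lambda)-\rho(S)$. This proves the inequality. The last statement is \eqref{eq: nonzero} applied to $\mu$.
\end{proof}

\subsection{The spanning theorem}

\begin{theorem}\label{thm: spanning}
For every $\lambda\in\BC^n$ and $0\le k\le n-\rho(\lambda)$, the space $\Inv_k(\lambda)$ is spanned by standard products of order $k$.
\end{theorem}

\begin{proof}
We use induction on $n$. If $k=n-\rho(\lambda)$, every element of $\Inv_k(\lambda)$ is a standard product with $S=[n]$ and $r=0$. This covers $n=0$. From now on, assume that
\begin{equation}\label{eq: range}
k\le n-1-\rho(\lambda)\,.
\end{equation}
Let $\lambda'=(\lambda_1,\dots,\lambda_{n-1})$, so that $\rho(\lambda')\le\rho(\lambda)$.

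Take a nonzero $\Phi\in\Inv_k(\lambda)$. Let $f_n^{(j)}$ be the highest derivative of $f_n$ which occurs in $\Phi$, and let $\Psi_j$ be its coefficient. By Lemma \ref{lem: leading}, we have $\Psi_j\in\Inv_{k-j}(\lambda')$. By \eqref{eq: range}, we have $k-j\le n-1-\rho(\lambda')$. The induction hypothesis therefore writes $\Psi_j$ as a sum of standard products of order $k-j$ on $F_{\lambda'}$.

Let $\Psi=\Phi_0\,\ell_1\cdots\ell_r$ be one of them. By Lemma \ref{lem: count} and \eqref{eq: range}, the number of factors $\ell_a$ of nonzero weight is at least
\[
n-1-\rho(\lambda')-(k-j)\ge j\,.
\]
After renumbering, we may assume that $\ell_1,\dots,\ell_j$ have nonzero weights $\mu_1,\dots,\mu_j$. Define
\[
\widehat\Psi=\frac1{\mu_1\cdots\mu_j}\;\Phi_0\cdot\big\{\ell_1,\{\ell_2,\dots\{\ell_j,f_n\}\dots\}\big\}\cdot\ell_{j+1}\cdots\ell_r\,,
\]
where the iterated bracket means $f_n$ if $j=0$. This is a standard product of order $k$ on $F_\lambda$, because condition (2) in Definition \ref{def: standard} involves only the weights indexed by $S$. By \eqref{eq: bracket},
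\[
\widehat\Psi=\Psi\cdot f_n^{(j)}+(\text{terms with lower derivatives of }f_n)\,.
\]

Subtracting all the operators $\widehat\Psi$ from $\Phi$ leaves an invariant operator which involves only the derivatives $f_n^{(i)}$ with $i<j$. After finitely many such steps we reach zero.
\end{proof}

\subsection{Application to Poisson polynomials}

We recall from \cite[Theorem 4.1]{DMS} that every $W$-linear map $W^{\otimes m}\to W$ with $m\ge1$ is a Lie polynomial in its arguments. Note that $W=F_{-1}$, and that \eqref{eq: bracket} for $\alpha=\beta=-1$ is the commutator up to sign.

\begin{proof}[Proof of Theorem \ref{main: structure}]
If $\rho(\lambda)=0$, then $\rho(S)=0$ for all $S$. Part (i) follows from Theorem \ref{thm: spanning} and Lemma \ref{lem: count}.

For part (ii), first take $\lambda=(-1,\dots,-1)$, which has $\rho(\lambda)=0$. Since $k\le n-1$, each product in (i) has a factor $\ell_1$. If $\Phi_0\ell_1$ has $m$ arguments, its order is $m-1$, so it is a $W$-linear map $W^{\otimes m}\to W$. By the theorem just recalled, it is a linear combination of Lie monomials. Hence products of $n-k$ Lie monomials span $\Inv_k(\lambda)$.

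We now use Theorem \ref{main: dimension}, whose proof in Section \ref{sec: free} does not rely on part (ii). It shows that these products span a space of dimension $\Mah(n,k)$ at $(-1,\dots,-1)$. Their coefficients are polynomial in $\lambda$, so the dimension of their span is at least $\Mah(n,k)$ on a Zariski open neighborhood. Intersecting with the open set where $\rho(\lambda)=0$ and applying Theorem \ref{main: dimension} again gives the claim.
\end{proof}

\section{Freeness of tensor modules}\label{sec: free}

\subsection{Free modules in a range}

In this section, $M=\bigoplus_{i\ge0}M_i$ is a graded $U$-module with finite dimensional components. Choose a graded complement $H$ to $\fn M$ in $M$. By induction on the degree, the action map
\[
\pi\colon U\otimes H\to M
\]
is surjective. Writing $r_i=\dim(\ker\pi)_i$, we have
\begin{equation}\label{eq: hilbert}
\sum_i\dim H_i\,q^i=\prod_{p\ge1}(1-q^p)\cdot\sum_i(\dim M_i+r_i)\,q^i\,.
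\end{equation}
In particular, the numbers $r_i$ do not depend on the choice of $H$.

\begin{definition}
We say that $M$ is \emph{free in degrees} $\le K$ if $r_i=0$ for all $i\le K$.
\end{definition}

\begin{lemma}\label{lem: numerics}
Let $\lambda\in\BC^n$, and suppose that $F_\lambda$ is free in degrees $\le K$.
\begin{enumerate}
\item[(i)] We have $H_i(\fn,F_\lambda)_k=0$ for $i\ge1$ and $k\le K$.
\item[(ii)] For $k\le\min(K,n)$, we have $\Inv_k(\lambda)\simeq\CH_n^k$ as representations of $\fS_\lambda$.
\item[(iii)] If $K+1\le n$, then $\dim\Inv_{K+1}(\lambda)=\Mah(n,K+1)+r_{K+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The degree $k$ part of the Chevalley--Eilenberg complex involves only the components of the module of degree at most $k$. For $k\le K$, it therefore agrees with that of the free module $U\otimes H$. This proves (i).

The group $\fS_\lambda$ commutes with \eqref{eq: action}, so we can choose $H$ stable under it. Then \eqref{eq: hilbert} holds with dimensions replaced by classes in the representation ring. By Chevalley's theorem, $\BC[z_1,\dots,z_n]$ is the tensor product of $\CH_n$ with the ring of symmetric polynomials. Hence
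\[
\prod_{p\ge1}(1-q^p)\cdot\sum_i\big[(F_\lambda)_i\big]q^i\equiv\sum_i[\CH_n^i]\,q^i\pmod{q^{n+1}}\,.
\]
It follows that $H_k\simeq\CH_n^k$ for $k\le\min(K,n)$. If $K+1\le n$, it also follows that $\dim H_{K+1}=\dim\CH_n^{K+1}+r_{K+1}$. Finally, $\Inv_k(\lambda)\simeq H_k^*$ by Lemma \ref{lem: coinvariants}, representations of $\fS_\lambda$ are self-dual, and $\dim\CH_n^k=\Mah(n,k)$.
\end{proof}

\subsection{Lifts and a criterion for freeness}

A functional $\psi$ on $M_j$ is called invariant if it kills $(\fn M)_j$.

\begin{definition}
Let $\psi$ be an invariant functional on $M_j$ and let $d\in\BN$. A \emph{lift of depth} $d$ of $\psi$ is a homomorphism of $U$-modules
\[
\widetilde\psi\colon M\to U/U_{>d}
\]
which lowers the degree by $j$ and whose component $M_j\to U_0=\BC$ is $\psi$.
\end{definition}

The functionals admitting a lift of depth $d$ form a linear subspace. A lift of depth $d$ induces lifts of all smaller depths.

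\begin{proposition}\label{prop: criterion}
Let $K\in\BN$.
\begin{enumerate}
\item[(i)] If $M$ is free in degrees $\le K$, then every invariant functional on $M_j$ with $j\le K$ has a lift of depth $K-j$.
\item[(ii)] Suppose that $M_0=\BC v$ and that $u\mapsto uv$ is injective on $U_{\le K}$. Suppose further that every invariant functional on $M_j$ with $1\le j\le K$ has a lift of depth $K-j$. Then $M$ is free in degrees $\le K$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), extend $\psi$ by zero to the other degrees. The map
\[
U\otimes H\to U/U_{>K-j}\,,\qquad u\otimes h\mapsto\psi(h)\,u
\]
is $U$-linear and vanishes in degrees greater than $K$. Since $\ker\pi$ lies in those degrees, the map descends to the required lift.

For (ii), choose a homogeneous basis $\{h_b\}$ of $H$ containing $v$. Let
\[
x=\sum_bu_b\otimes h_b\in\ker\pi
\]
be homogeneous of degree $k\le K$. Suppose that $u_c\ne0$ for some $h_c$ of positive degree, and choose $c$ so that $j=\deg h_c$ is maximal. Let $\psi$ be the invariant functional on $M_j$ dual to $h_c$, and let $\widetilde\psi$ be a lift of depth $K-j$.

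We have $\widetilde\psi(h_b)=0$ if $\deg h_b<j$, because $\widetilde\psi$ lowers the degree by $j$. We have $\widetilde\psi(h_b)=\delta_{bc}$ if $\deg h_b=j$. By the choice of $j$, we have $u_b=0$ if $\deg h_b>j$. Therefore
\[
0=\widetilde\psi(\pi(x))=u_c\quad\text{in }U/U_{>K-j}\,.
\]
Since $\deg u_c=k-j\le K-j$, this forces $u_c=0$, a contradiction. Thus $x=u\otimes v$ with $uv=0$, and so $x=0$.
\end{proof}

The two hypotheses of Proposition \ref{prop: criterion}(ii) are supplied by the next two lemmas.

\begin{lemma}\label{lem: vacuum}
Suppose that at least $K$ of the weights $\lambda_i$ are nonzero. Then the map $U_{\le K}\to F_\lambda$ given by $u\mapsto u\cdot1$ is injective.
\end{lemma}

\begin{proof}
We may assume that $\lambda_1,\dots,\lambda_K$ are nonzero. Fix $k\le K$. The products $e_\sigma=e_{\sigma_1}\cdots e_{\sigma_l}$, indexed by partitions $\sigma$ of $k$, form a basis of $U_k$. For a partition $\tau=(\tau_1,\dots,\tau_m)$ of $k$, put $z^\tau=z_1^{\tau_1}\cdots z_m^{\tau_m}$; note that $m\le K$.

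By \eqref{eq: action}, each $e_p$ sends a monomial to a combination of its products with the $z_i^p$. Hence $z^\tau$ does not occur in $e_\sigma\cdot1$ if $m>l$. If $m=l$, the factors of $e_\sigma$ must act on distinct variables. The coefficient of $z^\tau$ is then zero unless $\tau=\sigma$, in which case it equals
\[
|\mathrm{Aut}(\sigma)|\cdot\prod_{i=1}^l(\sigma_i+1)\lambda_i\ne0\,.
\]
Here $\mathrm{Aut}(\sigma)$ is the group permuting equal parts. So the matrix of these coefficients is triangular with respect to the number of parts, with nonzero diagonal.
\end{proof}

\begin{lemma}\label{lem: transfer}
Let $\Psi=\Phi_0\,\ell_1\cdots\ell_r$ be a standard product of order $j$ on $F_\lambda$, and let $\mu=\mu(\Psi)$. If $F_\mu$ is free in degrees $\le d$, then the functional attached to $\Psi$ has a lift of depth $d$.
\end{lemma}

\begin{proof}
Let $\phi_0$ be the functional attached to $\Phi_0$. By Lemma \ref{lem: coinvariants}, it is an $\fn$-linear map to the trivial module. Each $\ell_a$ is a $W$-linear map to $F_{\mu_a}$. Therefore
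\[
T=\phi_0\otimes\ell_1\otimes\dots\otimes\ell_r\colon F_\lambda\to F_\mu
\]
is $U$-linear, and it lowers the degree by $j$. The functional attached to $\Psi$ is $\epsilon\circ T$, where $\epsilon$ takes the constant term of an element of $F_\mu$. By Proposition \ref{prop: criterion}(i), $\epsilon$ has a lift $\widetilde\epsilon$ of depth $d$. Then $\widetilde\epsilon\circ T$ is the required lift.
\end{proof}

\subsection{Proof of freeness and of the dimension formula}

\begin{proof}[Proof of Theorems \ref{main: dimension} and \ref{main: free}]
By Lemma \ref{lem: numerics}, it is enough to show that $F_\lambda$ is free in degrees $\le K$, where $K=n-\rho(\lambda)$. We prove this for all weights at once by induction on $n$. Every module is free in degrees $\le0$, which settles $n=0$.

We apply Proposition \ref{prop: criterion}(ii) with $v=1$. Its injectivity hypothesis holds by \eqref{eq: nonzero} and Lemma \ref{lem: vacuum}. It remains to find a lift of depth $K-j$ for every invariant functional of degree $j$ with $1\le j\le K$.

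By Lemma \ref{lem: coinvariants} and Theorem \ref{thm: spanning}, we may assume that the functional is attached to a standard product $\Psi=\Phi_0\,\ell_1\cdots\ell_r$ of order $j$. Let $\mu=\mu(\Psi)$. By Lemma \ref{lem: count}, we have
\[
r\le n-j<n\qquad\text{and}\qquad r-\rho(\mu)\ge K-j\,.
\]
The first inequality lets us apply the induction hypothesis to $\mu\in\BC^r$. By the second, $F_\mu$ is then free in degrees $\le K-j$. Lemma \ref{lem: transfer} provides the lift.
\end{proof}

\begin{remark}
The weights with $\rho(\lambda)=0$ form a nonempty Zariski open set. By semicontinuity, we get $\dim\Inv_k(\lambda)\ge\Mah(n,k)$ for all $\lambda\in\BC^n$ and all $k\le n$.
\end{remark}

\begin{example}
Let $n=2$. If none of $\lambda_1$, $\lambda_2$ and $\lambda_1+\lambda_2+1$ vanishes, the dimensions in orders $0,1,2$ are $1,1,0$. On the three excluded lines we find the second order operators
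\[
\{df_1,f_2\}\,,\qquad\{f_1,df_2\}\,,\qquad d\{f_1,f_2\}\,.
\]
The dimension in order $1$ can jump only when $\rho(\lambda)=2$, that is, at $\lambda=(0,0)$. This agrees with the classification in \cite{Gro}.
\end{example}

\section{Resonant weights}\label{sec: resonant}

\subsection{Additional operators}

At resonant weights, certain Poisson polynomials become divisible by one of their arguments. The quotients are new invariant operators.

\begin{proposition}\label{prop: extra}
Let $a,b\ge1$ and $t\ge0$ be integers with $bt\le a$. Let $\alpha\ne0$ and $\beta=-t(\alpha+1)$, and put
\[
\lambda=(\underbrace{\alpha,\dots,\alpha}_{a},\underbrace{\beta,\dots,\beta}_{b})\,.
\]
Then $F_\lambda$ is not free in degrees $\le a+1$.
\end{proposition}

\begin{proof}
Let $\CO=\BC[f,f',\dots,g,g',\dots]$. We regard it as a ring of polynomial functions on $F_\alpha\oplus F_\beta$ by evaluating derivatives at $z=0$. The Lie algebra $\fn$ acts on $\CO$ by derivations and kills the variable $f$. Set $k=a+1$. By polarization and Lemma \ref{lem: coinvariants}, the space $\Inv_k(\lambda)^{\fS_a\times\fS_b}$ is identified with the space of elements of $\CO$ which are killed by $\fn$, have order $k$, and have bidegree $(a,b)$ in $(f,g)$.

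Write $\ad_f=\{f,-\}$. For every sequence $j=(j_1\ge\dots\ge j_b\ge0)$ of integers with sum $k$, put
\[
P_j=\prod_{i=1}^b\ad_f^{\,j_i}(g)\in\CO\,.
\]
This element is killed by $\fn$, has order $k$, and has bidegree $(a+1,b)$.

The density $\ad_f^{\,l}(g)$ has weight $\beta+l(\alpha+1)=(l-t)(\alpha+1)$. So \eqref{eq: bracket} gives
\[
\ad_f^{\,m}(g)\equiv(-f')^m\,g\prod_{l=0}^{m-1}(l-t)(\alpha+1)\pmod{f\CO}\,.
\]
The right side vanishes for $m\ge t+1$. Since $k>bt$, we have $j_1\ge t+1$. Hence $P_j=f\,Q_j$ for some $Q_j\in\CO$ of order $k$ and bidegree $(a,b)$. As $\CO$ is a domain and $\fn$ kills $f$, it also kills $Q_j$.

Substituting the constant function $1$ for $f$ turns $Q_j$ into $\alpha^k\prod_ig^{(j_i)}$. Since $\alpha\ne0$, the $Q_j$ are linearly independent. Thus
\[
\dim\Inv_k(\lambda)^{\fS_a\times\fS_b}\ge N\,,
\]
where $N$ is the number of partitions of $a+1$ with at most $b$ parts.

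Let $n=a+b$, so that $k\le n$. If $F_\lambda$ were free in degrees $\le k$, Lemma \ref{lem: numerics}(ii) would identify this dimension with that of $(\CH_n^k)^{\fS_a\times\fS_b}$. The latter is the coefficient of $q^{a+1}$ in the Gaussian binomial coefficient $\binom{a+b}{b}_q$. It counts partitions of $a+1$ with at most $b$ parts, each at most $a$. This excludes exactly the partition $(a+1)$, so the count is $N-1$, a contradiction.
\end{proof}

\begin{example}
Take $\lambda=(1,1,-2,-2)$, which corresponds to $a=b=2$ and $t=1$. Here $\rho(\lambda)=2$, so the dimensions in orders $0,1,2$ are $1,3,5$. By Proposition \ref{prop: extra} and Lemma \ref{lem: numerics}(iii), the dimension in order $3$ exceeds $\Mah(4,3)=6$. Thus the Mahonian formula can fail below order $n$ even for ordinary tensor fields of nonzero weight.
\end{example}

\subsection{Equal weights}

\begin{proof}[Proof of Theorem \ref{main: equal}]
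For $\lambda=(\alpha,\dots,\alpha)$, a subset $B$ is resonant if and only if $|B|(\alpha+1)=1$. Hence $\rho(\lambda)=0$ in case (i), and $\rho(\lambda)=\lfloor n/s\rfloor$ in case (ii). The asserted equalities follow from Theorem \ref{main: dimension}.

It remains to prove the strict inequality in (ii). If $s=1$, then $\alpha=0$ and $k=1$. The $n$ operators $f_1\cdots f_i'\cdots f_n$ are invariant and independent, whereas $\Mah(n,1)=n-1$.

Now let $s\ge2$, and put
\[
b=\lfloor n/s\rfloor\,,\qquad a=n-b\,,\qquad t=s-1\,.
\]
Then $a,b\ge1$ and $bt\le a$. We also have $\alpha\ne0$ and $\alpha=-t(\alpha+1)$. By Theorem \ref{main: free}, the module $F_\lambda$ is free in degrees $\le a$. By Proposition \ref{prop: extra}, it is not free in degrees $\le a+1$. Since $a+1\le n$, Lemma \ref{lem: numerics}(iii) gives
\[
\dim\Inv_{a+1}(\lambda)>\Mah(n,a+1)\,.
\]
Finally, this first jump occurs in an order at most $n-1$ exactly when $\lfloor n/s\rfloor\ge2$, that is, when $s\le\lfloor n/2\rfloor$.
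\end{proof}

\begin{remark}
For equal weights, the range in Theorem \ref{main: free} is optimal in case (i) as well. Indeed, $U\cdot1$ consists of symmetric polynomials in $n$ variables. In degree $n+1$, these form a space of dimension $\dim U_{n+1}-1$, so $F_\lambda$ is not free in degrees $\le n+1$.
\end{remark}

\end{document}
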